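\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.4cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\NC}{\mathbf{NC}^1}
\newcommand{\TC}{\mathbf{TC}^0}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Fr}{\mathsf{Frege}}
\newcommand{\EF}{\mathsf{EF}}
\newcommand{\iEF}{\mathsf{iEF}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\Comp}{\operatorname{Comp}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\Enc}{\operatorname{Enc}}
\newcommand{\Sim}{\operatorname{Sim}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\INV}{\mathrm{INV}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
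\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}

\title{From Separations of Frege Systems to Separations of\\ Circuit Classes via Garbled Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frege proofs are made of formulas and Extended Frege ($\EF$) proofs are made of circuits. It is commonly expected that the two systems cannot be separated without separating $\NC$ from $\PP$. The obstacle to proving this is that a collapse of the circuit classes could be true without being provable in Frege.

We overcome this obstacle for Frege extended by axioms stating that small formulas cannot predict a concrete table of outputs of a pseudorandom generator. If this system does not polynomially simulate $\EF$, then $\PP$ has no polynomial-size formulas. The system is Cook--Reckhow under standard assumptions.

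Three further implications need only average-case hardness axioms for a Boolean function. With these axioms, a failure of $\TC$-Frege to simulate Frege gives $\NC\not\subseteq\TC$, a superpolynomial Frege lower bound for $AB=I\to BA=I$ gives $\PP\not\subseteq\NC$, and any superpolynomial Frege lower bound gives $\oplus\PP\not\subseteq\NC$. The closest earlier theorem, due to Arteche, Khaniki, Pich and Santhanam, concerns Implicit Extended Frege and gives a lower bound for $\#\PP$. Our main step replaces their sum-check protocol by garbled circuits, whose evaluator runs in polynomial time.
\end{abstract}

\section{Introduction}

The standard strong proof systems are classified by the circuits that may appear as proof lines. The chain of systems $\TC$-Frege, Frege, Extended Frege mirrors the chain of classes $\TC\subseteq\NC\subseteq\PP/\poly$. (Circuit classes are nonuniform throughout.) Both chains are believed to be strict, and the usual reason for believing this of the first chain is that one believes it of the second. Whether Frege simulates $\EF$ has been open since the work of Cook and Reckhow \cite{CR79}.

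The analogy suggests that separating the proof systems should at least \emph{require} separating the classes. Suppose that every circuit has an equivalent formula of polynomial size. We can then replace the lines of an $\EF$ proof by formulas, but the result is not a Frege proof. To repair the inferences we need short Frege proofs that the formulas agree with the circuits on all inputs, and the mere existence of the formulas does not supply them.

Several results derive circuit lower bounds from proof complexity lower bounds in spite of this gap between truth and provability. Grochow and Pitassi \cite{GP18} showed that lower bounds for the Ideal Proof System imply $\mathbf{VP}\neq\mathbf{VNP}$.\footnote{Proofs of $\mathbf{VP}\neq\mathbf{VNP}$ were announced in November 2026; see the account in \cite{Noncomm26}. We do not use them, and they are not known to imply any of the Boolean separations considered here.} Pich and Santhanam \cite{PS23} showed that $\EF$ lower bounds imply $\NP\not\subseteq\PP/\poly$ if $\EF$ proves both an average-case circuit lower bound and a reduction basing one-way functions on the hardness of $\NP$. They also used random self-reducibility to show that small circuits for the discrete logarithm would be provably correct in a suitable system. Arteche, Khaniki, Pich and Santhanam \cite{AKPS24} dispensed with the reduction. They added to Implicit Extended Frege ($\iEF$) axioms asserting that a concrete function is hard on average, and proved that a superpolynomial lower bound for this system implies $\#\PP\not\subseteq\mathbf{FP}/\poly$. See \cite{KPS26} for a recent discussion of these results.

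The authors of \cite{AKPS24} point out two limitations of their theorem. It needs a very strong proof system, and its conclusion concerns $\#\PP$ because the prover of the sum-check protocol \cite{LFKN92} has to count. They ask for weaker systems and for more efficient provers.

\subsection*{Contributions}

We obtain connections for Frege and $\TC$-Frege, with conclusions about $\PP$ and $\NC$. As in \cite{AKPS24}, the systems are extended by average-case lower bounds for a concrete object.

The object is a table $Y$ whose rows $Y(v)$ are indexed by $v\in\{0,1\}^\ell$. The axioms say that no formula of size $2^{\eps\ell}$ predicts a bit of $Y(v)$, from $v$ and the other bits of the row, noticeably better than by guessing. We write $\Fr^Y$ for the resulting system. If each row is a single bit, then $Y$ is the truth table of a function $h$, and we get the axioms of \cite{AKPS24} restricted to formulas. We call $Y$ \emph{generated} if its rows are outputs of a small circuit that stretches $\lambda$ bits to $4\lambda+4$ bits. Precise definitions are in Section~\ref{sec:axioms}.

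\begin{theorem}[Main theorem]\label{thm:main}
Let $Y$ be generated. If $\Fr^Y$ does not polynomially simulate $\EF$, then $\PP\not\subseteq\NC$.
\end{theorem}

Under standard cryptographic and derandomization assumptions there is an explicit generated $Y$ for which $\Fr^Y$ is a Cook--Reckhow system (Proposition~\ref{prop:sound}). The cryptographic assumption implies that $\NP$ is hard, but neither assumption is known to imply $\PP\not\subseteq\NC$.

One level lower in the chain, no cryptography is needed.

\begin{theorem}\label{thm:tc}
Let $h$ be any family of Boolean functions. If $\TC\text{-}\Fr^h$ does not polynomially simulate Frege on DNF tautologies, then $\NC\not\subseteq\TC$.
\end{theorem}

Cryptography is also unnecessary for a standard candidate for separating Frege from $\EF$. Let $\INV_n$ be the tautology $AB=I\to BA=I$ for $n\times n$ matrices over $\bF_2$ \cite{BBP95}. It has polynomial-size $\EF$ proofs \cite{SC04} and quasipolynomial-size Frege proofs \cite{HT15}. The argument that handles $\INV_n$ also handles arbitrary tautologies, with a weaker conclusion.

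\begin{theorem}\label{thm:alg}
Let $h$ be any family of Boolean functions.
\begin{enumerate}[label=(\roman*)]
\item If $\INV_n$ has no polynomial-size $\Fr^h$ proofs, then $\PP\not\subseteq\NC$.
\item If $\Fr^h$ is not polynomially bounded, then $\oplus\PP\not\subseteq\NC$. If $\TC\text{-}\Fr^h$ is not polynomially bounded on 3DNF tautologies, then $\oplus\PP\not\subseteq\TC$.
\end{enumerate}
\end{theorem}

To our knowledge, Theorems~\ref{thm:main}, \ref{thm:tc} and \ref{thm:alg}(i) are the first results of this kind for these systems in which the hard Boolean function lies in $\PP$. The axioms can be dropped for any system that proves them, since such a system simulates $\Fr^Y$.

\begin{corollary}
Let $Q$ be Frege, or an extension of Frege by axioms closed under substitution. Suppose that $Q$ has polynomial-size proofs of the axioms for some generated $Y$. If $Q$ does not polynomially simulate $\EF$, then $\PP\not\subseteq\NC$.
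\end{corollary}

We do not remove the axioms altogether, and this is a real restriction: a conjecture of Razborov \cite{Raz15} suggests that Frege itself does not prove strong circuit lower bounds. Nor do we derive $\NP\not\subseteq\PP/\poly$ from lower bounds for $\EF$ or $\iEF$, which is the form in which \cite{AKPS24} asks for a more efficient prover.

\subsection*{Consequences for the self-provability of collapses}

Suppose that $Y$ is generated and its axioms are true. Then $\PP\subseteq\NC$ holds \emph{if and only if} $\Fr^Y$ proves it, in the following sense: for every circuit there are formulas for its gates, together with a polynomial-size $\Fr^Y$ proof that these formulas satisfy the gate equations on all inputs. One direction is soundness, and the other is Theorem~\ref{thm:eval}. The hypothesis is exactly the statement that becomes provable. In \cite{AKPS24}, an upper bound for $\#\PP$ is needed to make an upper bound for SAT provable.

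\subsection*{Outline of the proof}

Assume $\PP\subseteq\NC$. We want formulas that provably evaluate a circuit $C$ on a variable input $a$. Yao's garbling scheme \cite{Yao86} turns $(C,a)$ into a string from which a polynomial-time decoder recovers the value of each gate, masked by a random bit. Garbling is highly parallel, and by the assumption the decoder has a small formula $F$. Frege knows nothing about $F$, but it can check $F$ on polynomially many concrete strings.

These checks suffice because the garbled string is indistinguishable from a simulated string that does not depend on $a$. We draw all randomness from a Nisan--Wigderson sample space built from $Y$, so that probabilities are explicit counts. The axioms then justify each step of the security proof. Hence $F$ succeeds on most garblings of $a$, and a majority vote evaluates $C$.

There is a circularity in this plan. The security proof uses the values of the gates of $C$ on $a$, and these are what we are trying to construct. So we first prove only that \emph{if} a computation exists, then the majority vote finds it. We then extend the computation by one gate at a time, and after each extension replace it by the majority vote. This keeps the formulas from growing.

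For Theorem~\ref{thm:tc} the circuit is a shallow formula, and one-time pads replace the generator. For Theorem~\ref{thm:alg} we test a Nullstellensatz certificate on a random plane through $a$.

Most of the ingredients are known. We use the point-and-permute form of garbling \cite{BMR90}, its hybrid analysis \cite{LP09,AIK06}, and its information-theoretic variant for formulas \cite{IK02}. Randomized encodings have been used to verify computations \cite{GGH07,AIK10} and to turn worst-case hardness of parallelization into average-case hardness \cite{BGJ16}. Je\v{r}\'abek \cite{Jer04,Jer07} introduced the use of the Nisan--Wigderson generator \cite{NW94} for probabilistic reasoning in weak theories. The argument on planes comes from Rubinfeld and Sudan \cite{RS96}, and the certificates for Theorem~\ref{thm:alg} follow \cite{BS08,GP18}.

\subsection*{Open problems}

\paragraph{Removing the axioms.} Theorem~\ref{thm:alg}(ii) for plain Frege would imply $\mathbf{NEXP}\not\subseteq\NC$, by the argument of \cite{PS23}. That argument uses polynomial boundedness and does not apply to simulations. Does $\PP\subseteq\NC$ imply that plain Frege simulates $\EF$?

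\paragraph{Removing the generator.} Does Theorem~\ref{thm:main} hold for $\Fr^h$? Our method would need something like an efficient information-theoretic garbling scheme for all circuits, whose existence is an old open problem in cryptography.

\section{Preliminaries}

Logarithms are to base two. The symbol $\calC$ stands for $\NC$ or $\TC$. An \emph{$\NC$-formula} is a De Morgan formula. A \emph{$\TC$-formula} has negations and unbounded fan-in conjunctions, disjunctions and threshold gates, and has constant depth. In every family of $\TC$-formulas or proofs below, one depth bound holds for the whole family.

\subsection{Circuits and collapses}\label{sec:collapse}

A \emph{circuit} $C$ is a list of gates $1,2,\dots$. Gate $g$ has a set $\In(g)$ of at most two earlier gates and applies a Boolean function $\op_g$ to their values. If $\In(g)=\emptyset$, then $\op_g$ is a constant or one of the input variables $a$. The formula
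\[
\Comp_C(a,x):=\bigwedge_g\bigl(x_g\leftrightarrow\op_g((x_u)_{u\in\In(g)})\bigr)
\]
says that $x$ is the computation of $C$ on $a$.

If $\PP\subseteq\calC$, then every circuit of size $S$ has an equivalent $\calC$-formula of size $S^{O(1)}$. If $\NC\subseteq\TC$, then every circuit of depth $d$ has an equivalent $\TC$-formula of size $2^{O(d)}$. These follow by applying the assumptions to the evaluation problems for circuits and for balanced formulas. Neither says anything about provability.

\subsection{Proof complexity}

We write $\calC\text{-}\Fr$ for Frege if $\calC=\NC$, and for bounded-depth Frege with threshold gates \cite{BC96} if $\calC=\TC$. An $\EF$ proof is a Frege proof that may use extension axioms $e\leftrightarrow\psi$, where the variable $e$ is new and does not occur in the conclusion. One system \emph{polynomially simulates} another if its shortest proofs are at most polynomially longer. For background see \cite{Kra95,CN10}.

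The following standard forms of reasoning have polynomial cost in $\calC\text{-}\Fr$ \cite{Bus87,CN10}.
\begin{enumerate}[label=(F\arabic*)]
\item Proving a true formula without variables, exchanging provably equivalent subformulas, and substituting $\calC$-formulas for the variables of a proof.
\item Counting the true formulas in a list. Counts can be added and regrouped, termwise linear inequalities can be summed, and a positive count implies the disjunction of the list.
\item Computing in a field of characteristic two and polynomial size. Iterated sums are bitwise parities and products are given by a table. The field laws follow by exhausting the cases, and the laws of iterated sums by induction on the number of terms.
\end{enumerate}
We also use Reckhow's balancing theorem \cite{Rec76}, \cite[\S4.4]{Kra95}: a Frege proof of size $S$ of a formula of depth $O(\log S)$ can be turned into one of size $S^{O(1)}$ whose lines all have depth $O(\log S)$.

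\subsection{Hardness axioms}\label{sec:axioms}

\begin{definition}[Tables]
A \emph{table family} $Y$ consists of functions $Y_\ell:\{0,1\}^\ell\to\{0,1\}^{L(\ell)}$, one for each sufficiently large $\ell$. It is \emph{generated} if $L=4\lambda+4$ for some $\lambda=\lambda(\ell)$, and $Y_\ell=G_\ell\circ K_\ell$ for arbitrary functions $K_\ell:\{0,1\}^\ell\to\{0,1\}^\lambda$ and circuits $G_\ell$ of size $2^{o(\ell)}$. A family $h$ of Boolean functions is a table family with $L=1$.
\end{definition}

\begin{definition}[The systems $\calC\text{-}\Fr^Y$]\label{def:system}
Fix a constant $\eps>0$. Let $i\le L(\ell)$, and let $P(v,y,w)$ be a $\calC$-formula of size at most $2^{\eps\ell}$ in which $y_i$ does not occur. The corresponding \emph{hardness axiom} is the formula
\[
\bigl|\{v\in\{0,1\}^\ell : P(v,Y_\ell(v),w)=Y_\ell(v)_i\}\bigr|<\bigl(\tfrac12+2^{-\eps\ell}\bigr)2^\ell
\]
in the variables $w$, written using (F2). The system $\calC\text{-}\Fr^Y$ extends $\calC\text{-}\Fr$ by all substitution instances of these axioms. We abbreviate $\NC\text{-}\Fr^Y$ to $\Fr^Y$.
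\end{definition}

An axiom has size $2^{O(\ell)}$. The variables $w$ act as constants in $P$, so the axioms are tautologies exactly when $Y$ is unpredictable by small $\calC$-formulas. For $Y=h$, $\calC=\NC$ and $\eps=1/4$, they follow from the truth-table formulas of \cite{AKPS24} by substituting the description of $P$ and the values of its gates. For longer rows they state lower bounds on an explicit set of inputs, as in \cite{MP20}.

Our theorems hold for every $\eps>0$, and their proofs never assume that the axioms are true. The next proposition shows that the axioms can be true, so that the theorems are not vacuous.

\begin{proposition}\label{prop:sound}
Suppose that a polynomial-time generator $G:\{0,1\}^\lambda\to\{0,1\}^{4\lambda+4}$ fools circuits of size $\lambda^{\log\lambda}$ with error $\lambda^{-\log\lambda}$ for all large $\lambda$. Then some generated $Y$ has true axioms for $\eps=1/4$. Suppose also that some function in $\mathbf{E}$ requires circuits of size $2^{\Omega(n)}$ for all large $n$. Then, for some $\eps>0$, such a $Y$ is computable in time $2^{O(\ell)}$, and $\Fr^Y$ is a Cook--Reckhow system.
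\end{proposition}

\begin{proof}
Let $\lambda=2^{\lceil\ell^{2/3}\rceil}$ and $G_\ell=G$, and choose the keys $K_\ell(v)$ independently at random. Fix $i$, $P$ and values for $w$. For each $v$, the prediction is correct with probability at most $1/2+2^{-\ell}$. By Hoeffding's inequality the axiom fails with probability $\exp(-\Omega(2^{\ell/2}))$. There are only $2^{O(\ell2^{\ell/4})}$ choices to consider, so a union bound proves the first claim.

Under the second assumption, let $K_\ell$ be the Nisan--Wigderson generator with seed length $\ell$ \cite{NW94,IW97}. It remains pseudorandom when its seed is revealed \cite{KMS12}: for some $\gamma>0$, circuits of size $2^{\gamma\ell}$ distinguish $(v,K_\ell(v))$ from uniform with advantage at most $2^{-\gamma\ell}$. For small enough $\eps$ this applies to the test $(v,k)\mapsto[P(v,G(k),w)=G(k)_i]$. Its acceptance probability on the table is therefore at most $1/2+2^{-\ell}+2^{-\gamma\ell}<1/2+2^{-\eps\ell}$.
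\end{proof}

\section{Main results}

We first show that the axioms justify one kind of probabilistic step, the use of a one-time pad. All other probabilistic reasoning will be exact counting.

\subsection{The masking lemma}

Let $\ell$ be large, and put $s=2^{\eps\ell/4}$ and $m=\lfloor s\rfloor$. For a constant $b$ depending only on $\eps$, there are sets $J_1,\dots,J_m\subseteq[b\ell]$ of size $\ell$ whose pairwise intersections have size at most $\log s$. To see this, form each set by picking a random element from each of $\ell$ disjoint groups of size $b$. Two sets share more than $\log s$ elements with probability at most $2^\ell b^{-\eps\ell/4}$, which is below $m^{-2}$ for large $b$.

We introduce $m$ \emph{blocks} of variables. Block $j$ has $L$ \emph{$Y$-variables} and, if $Y$ is generated, $\lambda$ \emph{$K$-variables}. A \emph{seed} $\sigma\in\{0,1\}^{b\ell}$ gives them the values $Y_\ell(\sigma|_{J_j})$ and $K_\ell(\sigma|_{J_j})$. All other variables are \emph{parameters}.

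For a formula $D$, let $\Pr[D]$ be the fraction of seeds that satisfy $D$. This is a function of the parameters. Since there are only $2^{O(\ell)}$ seeds, (F2) expresses it in $\calC\text{-}\Fr$.

\begin{lemma}[Masking]\label{lem:mask}
Let $I\subseteq[m]$, and let $D$ be a $\calC$-formula containing no $K$-variable of a block in $I$. For each $Y$-variable $y$ of a block in $I$, let $c_y$ be a $\calC$-formula containing no variable of a block in $I$. Obtain $D^c$ from $D$ by replacing each such $y$ by $y\oplus c_y$. If $D$ and all $c_y$ have size at most $s$, then $\calC\text{-}\Fr^Y$ has a proof of size $2^{O(\ell)}$ of
\[
\bigl|\Pr[D]-\Pr[D^c]\bigr|\le s^{-2}.
\]
\end{lemma}

\begin{proof}
At most $s$ variables occur in $D$, and we replace them one at a time. Consider the step that replaces $y$, the $i$-th $Y$-variable of block $j\in I$. Let $A$ and $A'$ be the formulas before and after the step. They have size $O(s^2)$.

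Write $A_0$ and $A_1$ for $A$ with $y$ set to $0$ and $1$, and put $\delta=c_y(A_1-A_0)\in\{-1,0,1\}$. Let $P$ and $P'$ be formulas of size $O(s^2)$ expressing $\delta\ge0$ and $\delta>0$. They contain neither $y$ nor a $K$-variable of block $j$. Checking the values of $y,c_y,A_0,A_1$ gives
\begin{equation}\label{eq:predict}
A-A'=(2y-1)\delta=[P=y]+[P'=y]-1.
\end{equation}

Fix the seed outside $J_j$, and let $v=\sigma|_{J_j}$ vary. Each variable of another block now depends on at most $\log s$ bits of $v$, so it is given by a DNF of size $O(\ell s)$. Substitute these DNFs into $P$ and $P'$. We get formulas in $v$, the parameters, and the bits of $Y_\ell(v)$ other than the $i$-th. Their size is $O(\ell s^3)\le s^4=2^{\eps\ell}$, so each has a hardness axiom.

Summing \eqref{eq:predict} over $v$ and using these two axioms bounds the average of $A-A'$ by $2s^{-4}$. The axioms for $\neg P$ and $\neg P'$ give the same bound for $A'-A$. Now sum over all settings of the seed outside $J_j$, and then over the steps. The total error is at most $2s^{-3}\le s^{-2}$.

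Apart from the axioms, we used (F1) and (F2) on $2^{O(\ell)}$ formulas of size $2^{O(\ell)}$. For $\calC=\TC$, their depth is bounded by a constant.
\end{proof}

\subsection{Garbled circuits}

Let $C$ be a circuit with at most $S$ gates. We treat two settings together.
\begin{enumerate}[label=(\alph*)]
\item $\PP\subseteq\calC$, the family $Y$ is generated, and $C$ has fan-out at most two.
\item $\NC\subseteq\TC$ and $\calC=\TC$, we have $Y=h$, and $C$ has fan-out at most one and depth $O(\log S)$.
\end{enumerate}

\begin{lemma}\label{lem:garble}
In either setting there are $\calC$-formulas $E_g(a)$ of size $S^{O(1)}$ such that $\calC\text{-}\Fr^Y$ has a proof of size $S^{O(1)}$ of
\[
\Comp_C(a,x)\to\bigwedge_g\bigl(E_g(a)\leftrightarrow x_g\bigr).
\]
\end{lemma}

\begin{proof}
Take $\ell=\lceil\beta\log S\rceil$ for a constant $\beta$ chosen below. We may assume that $S$ is large, so that in setting (a) the circuit $G_\ell$ has size at most $S$.

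\medskip\noindent\emph{Keys and pads.}
Each gate $g$ receives a \emph{mask} $\pi_g$, which is a $Y$-variable of a block of its own. For each \emph{colour} $\alpha\in\{0,1\}$ it also receives a \emph{key} $k_g^\alpha$ of length $\lambda_g$ and a \emph{pad} $p_g^\alpha$. Different pairs $(g,\alpha)$ use different blocks.
\begin{itemize}
\item In setting (a), $\lambda_g=\lambda$. The key and the pad are the $K$-variables and the $Y$-variables of one block. Thus $p_g^\alpha=G_\ell(k_g^\alpha)$ for every seed.
\item In setting (b), put $\lambda_u=0$ if $u$ feeds no gate, and $\lambda_u=2(\lambda_g+1)$ if $u$ feeds $g$. These lengths are $S^{O(1)}$ by the depth bound. The key and the pad are the same string, made of one-bit blocks.
\end{itemize}
A \emph{row} of $g$ is an assignment $\rho\in\{0,1\}^{\In(g)}$ of colours to its predecessors. A gate without predecessors has one row. For each row $\rho$ of $g$ and each $u\in\In(g)$, reserve a segment $p_{u,g,\rho}$ of $p_u^{\rho_u}$ of length $\lambda_g+1$. The segments can be chosen disjoint, since a pad serves at most four rows in setting (a) and at most two in setting (b).

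\medskip\noindent\emph{Encoding and simulation.}
Given a \emph{plaintext} $M_{g,\rho}$ of length $\lambda_g+1$ for every row, their \emph{encryption} is the list of the strings
\[
M_{g,\rho}\oplus\bigoplus_{u\in\In(g)}p_{u,g,\rho}.
\]
Let $\Enc(a)$ be the encryption of the plaintexts
\begin{equation}\label{eq:plain}
M_{g,\rho}=(\gamma,k_g^\gamma),\qquad\text{where }\gamma=\pi_g\oplus\op_g\bigl((\rho_u\oplus\pi_u)_{u\in\In(g)}\bigr).
\end{equation}
Given a colour $z_g$ for each gate, call a row $\rho$ of $g$ \emph{active} if $\rho_u=z_u$ for all $u\in\In(g)$. Let $\Sim(z)$ be the encryption in which the active row of $g$ has plaintext $(z_g,k_g^{z_g})$ and all other rows have plaintext zero. It does not involve $a$. Every bit of $\Enc(a)$ and of $\Sim(z)$ is a formula of constant size.

\medskip\noindent\emph{The decoder.}
The decoder processes the gates in order. It has a colour and a key for each predecessor of $g$. It computes the corresponding pads, removes them from the row named by the colours, and reads off a colour and a key for $g$. At the end it outputs all the colours. For every seed and every $z$, it maps $\Sim(z)$ to $z$.

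In setting (a) the decoder is a circuit of size $S^{O(1)}$. In setting (b), each bit recovered at $g$ depends on a constant number of input bits and of bits recovered at its predecessors, so the decoder has depth $O(\log S)$. By Section~\ref{sec:collapse}, in both settings it is computed by a tuple $F=(F_g)$ of $\calC$-formulas of size $S^{O(1)}$.

The exponents in these bounds do not depend on $\beta$. Choose $\beta$ so that $m$ exceeds $2S+1$, the number of blocks used, and the sizes of the formulas to which we apply Lemma~\ref{lem:mask}.

\medskip\noindent\emph{The hybrids.}
We now reason in $\calC\text{-}\Fr^Y$, with parameters $a,x$ and under the hypothesis $\Comp_C(a,x)$. Put $z=x\oplus\pi$. On the active row of $g$ we have $\rho_u\oplus\pi_u=x_u$, so \eqref{eq:plain} gives the plaintext $(z_g,k_g^{z_g})$.

Order the pairs $(u,\alpha)$ lexicographically. Call a row $\rho$ of $g$ \emph{erased at stage $t$} if there is $u\in\In(g)$ such that $\rho_u\neq z_u$ and $(u,\rho_u)$ is among the first $t$ pairs. Let $H_t$ be the encryption obtained from \eqref{eq:plain} by changing the plaintexts of these rows to zero, and let $T_t$ be the formula $F(H_t)=z$. Then $H_0=\Enc(a)$, and the last hybrid equals $\Sim(z)$. We claim that
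\begin{equation}\label{eq:step}
\bigl|\Pr[T_{t-1}]-\Pr[T_t]\bigr|\le s^{-2}.
\end{equation}

Let $(u,\alpha)$ be the $t$-th pair. If $\alpha=z_u$, then no new row is erased and $H_{t-1}=H_t$.

Suppose $\alpha\ne z_u$. The only plaintexts that mention $k_u^\alpha$ belong to rows of $u$. The active one equals $(z_u,k_u^{z_u})$. The others are already erased, because the pairs of the predecessors of $u$ come earlier. So $H_{t-1}$ is unchanged if we replace $k_u^\alpha$ by zeros in these plaintexts. Let $T'$ be $T_{t-1}$ after this replacement, and put
\[
D:=(\alpha\neq z_u)\wedge T'.
\]

Let $I$ be the set of blocks assigned to $(u,\alpha)$. These blocks occur in $D$ only through the pad segments $p_{u,g,\rho}$ with $\rho_u=\alpha$. Define $c$ on such a segment to be the plaintext of row $\rho$ of $g$ at stage $t-1$, and let $c$ be zero on unused positions. This plaintext involves only parameters, masks and keys of $g$, and so no block in $I$. Adding it to the segment cancels the plaintext, which is precisely the erasure made at stage $t$. Hence
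\[
D\leftrightarrow(\alpha\ne z_u)\wedge T_{t-1}
\qquad\text{and}\qquad
D^c\leftrightarrow(\alpha\ne z_u)\wedge T_t.
\]
These equivalences use nothing about $F$: they follow from constant-size case distinctions on each input bit of $F$, and (F1). Therefore $\Pr[T_{t-1}]-\Pr[T_t]=\Pr[D]-\Pr[D^c]$, and Lemma~\ref{lem:mask} gives \eqref{eq:step}.

\medskip\noindent\emph{The majority vote.}
Finally, let $D$ be the formula $F(\Sim(\pi))=\pi$. It has no parameters and is true for every seed, so $\Pr[D]=1$ is provable by evaluation. This is the only place where the correctness of $F$, or the relation between keys and pads, is used.

Apply Lemma~\ref{lem:mask} to the blocks of the masks, with $c_{\pi_g}=x_g$. Then $D^c$ is equivalent to the last of the formulas $T_t$. Together with \eqref{eq:step}, this gives
\[
\Pr\bigl[F(\Enc(a))=x\oplus\pi\bigr]\ge1-(2S+1)s^{-2}>\tfrac12 .
\]
Let $E_g(a)$ be the formula $\Pr[F_g(\Enc(a))\oplus\pi_g]>1/2$. It does not contain $x$. By (F2), the last display implies $E_g(a)\leftrightarrow x_g$. All formulas and proofs have size $2^{O(\ell)}=S^{O(1)}$.
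\end{proof}

The lemma assumes that a computation exists. We now remove this assumption.

\begin{theorem}[Provable evaluation]\label{thm:eval}
In either setting there is a tuple $E(a)$ of $\calC$-formulas such that $\Comp_C(a,E(a))$ has a $\calC\text{-}\Fr^Y$ proof of size $S^{O(1)}$.
\end{theorem}

\begin{proof}
Let $C_t$ consist of the first $t$ gates of $C$. Apply Lemma~\ref{lem:garble} separately to each $C_t$, with the same bound $S$, and call the resulting tuple $E^t$. We derive $\Comp_{C_t}(a,E^t(a))$ for $t=0,1,2,\dots$ in turn. For $t=0$ there is nothing to prove.

Given the statement for $t-1$, extend $E^{t-1}(a)$ to a tuple $X$ by applying $\op_t$ to the appropriate entries. Then $\Comp_{C_t}(a,X)$ follows. Substituting $X$ for $x$ in the proof from Lemma~\ref{lem:garble} shows that $E^t(a)$ and $X$ are entrywise equivalent. Hence $\Comp_{C_t}(a,E^t(a))$.

The tuple $E^t$ is defined without reference to $E^{t-1}$. So every step has size $S^{O(1)}$, and for $\calC=\TC$ its depth does not depend on $t$.
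\end{proof}

\subsection{The simulations}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume $\PP\subseteq\NC$, and consider an $\EF$ proof of $\varphi$. Let $a$ be its variables other than the extension variables. The extension axioms define a circuit on $a$, with a gate for every extension variable and every subformula of its definition. Insert copy gates to obtain a circuit $C$ of polynomial size and fan-out at most two.

Theorem~\ref{thm:eval} in setting (a) gives a polynomial-size proof of $\Comp_C(a,E(a))$. Throughout the $\EF$ proof, replace each extension variable by the formula $E_g(a)$ for its gate. Frege inferences remain Frege inferences. Each extension axiom becomes a formula that follows from $\Comp_C(a,E(a))$ by induction on the defining formula. Since $\varphi$ is unaffected, we obtain a polynomial-size $\Fr^Y$ proof of $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tc}]
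Assume $\NC\subseteq\TC$, and let the DNF $\varphi$ have a Frege proof of size $S$. Write $\varphi$ with balanced binary connectives. By the balancing theorem, it has a Frege proof of size $S^{O(1)}$ with lines of depth $O(\log S)$. Let $C$ be the disjoint union of the formula trees of these lines.

Theorem~\ref{thm:eval} in setting (b) assigns a $\TC$-formula to each occurrence of a subformula, which we call its value. The values provably respect the variables and the connectives. By induction on formulas, two occurrences of the same formula have provably equivalent values.

Every inference is an instance of one of finitely many sound rules. So the value of its conclusion follows from the values of its premises in a constant number of steps. In this way we derive the value of $\varphi$. Each subformula of $\varphi$ is itself a DNF, and another induction shows that its value is equivalent to its unbounded fan-in form. This gives a $\TC\text{-}\Fr^h$ proof of $\varphi$ of size $S^{O(1)}$.
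\end{proof}

\subsection{Low-degree certificates}

It remains to prove Theorem~\ref{thm:alg}. Let $f_0,f_1,\dots,f_r\in\bF_2[X_1,\dots,X_n]$ have degree at most three and be written as sums of monomials. A \emph{certificate of degree $\Delta$} is an identity
\[
f_0=\sum_{i=1}^r Q_if_i,\qquad\deg Q_i\le\Delta.
\]
Let $q$ be the least power of two exceeding $\Delta+4$, and let $\bF=\bF_q$. We need only Boolean formulas for the values of the $Q_i$. They do not have to be arithmetic formulas.

\begin{lemma}\label{lem:plane}
Suppose that the maps $Q_i:\bF^n\to\bF$ of a certificate are computed by $\calC$-formulas of size at most $S$, where $S\ge n+r+\Delta$. Then $\calC\text{-}\Fr^h$ has a proof of size $S^{O(1)}$ of
\[
\bigwedge_{i=1}^r f_i(a)=0\ \to\ f_0(a)=0,
\]
where $a$ is a tuple of $n$ propositional variables.
\end{lemma}

\begin{proof}
Let $\theta$ and $\eta$ range over $\bF\setminus\{0\}$. The sum $\sum_\theta\theta^e$ is $1$ for $e=0$, and is $0$ for $1\le e\le q-2$. So for all $z,t\in\bF^n$, all $i$, and $e\in\{1,2,3\}$,
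\begin{equation}\label{eq:tests}
\sum_\theta Q_i(z+\theta t)=Q_i(z),\qquad
\sum_\theta\theta^eQ_i(z+\theta t)=0,\qquad
f_0(z)=\sum_iQ_i(z)f_i(z).
\end{equation}
Let $V(z,t)$ be the $\calC$-formula asserting all these equations for the given formulas. It is a tautology, but we will only prove instances of it without variables.

Take $\ell=O(\log S)$ large enough, and let the bits of two vectors $t,u\in\bF^n$ be distinct one-bit blocks. For each $\theta$, evaluation proves $\Pr[V(\theta t,u)]=\Pr[V(\theta u,t)]=1$. Addition in $\bF$ is bitwise, so Lemma~\ref{lem:mask} lets us add $\theta^{-1}a$ to $t$ or to $u$. We obtain
\[
\Pr[V(a+\theta t,u)]\ge1-s^{-2},\qquad\Pr[V(a+\theta u,t)]\ge1-s^{-2}.
\]
Since $2q<s^2$, it follows by (F2) that some seed satisfies all $2(q-1)$ of these formulas.

We treat each seed as a separate case, using (F3). Apply the first equation of \eqref{eq:tests} at $(a+\theta t,u)$ and the second at $(a+\eta u,t)$. For $e\in\{1,2,3\}$ this gives
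\begin{equation}\label{eq:moments}
\sum_\theta\theta^eQ_i(a+\theta t)
=\sum_\eta\sum_\theta\theta^eQ_i(a+\eta u+\theta t)=0 .
\end{equation}
Now assume that $f_i(a)=0$ for all $i\ge1$. Expanding the monomials gives $f_i(a+\theta t)=\sum_{e=1}^3\mu_{i,e}\theta^e$, with coefficients independent of $\theta$. The same expansion for $f_0$ shows that $f_0(a)=\sum_\theta f_0(a+\theta t)$. By the third equation of \eqref{eq:tests} and by \eqref{eq:moments},
\[
f_0(a)=\sum_\theta\sum_iQ_i(a+\theta t)f_i(a+\theta t)
=\sum_{i,e}\mu_{i,e}\sum_\theta\theta^eQ_i(a+\theta t)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
(i) Put $U=AB-I$ and $R=BA-I$, so that $AR=UA$. Let $N_{ij}$ be the $(i,j)$ cofactor of the matrix whose first $i-1$ rows come from $I+U$ and whose other rows come from $I$. Changing one row at a time gives $\det(I+U)=1+\sum_{i,j}N_{ij}U_{ij}$. Also
\[
\det(B)\adj(A)\,UA=\det(B)\det(A)\,R=\det(I+U)\,R.
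\]
Combining these identities, each entry of $R$ has a certificate of degree $O(n)$ from the entries of $U$:
\[
R_{kl}=\sum_{i,j}\bigl(\det(B)\adj(A)_{ki}A_{jl}-N_{ij}R_{kl}\bigr)U_{ij}.
\]
Its coefficients can be evaluated over $\bF$ in polynomial time. If $\PP\subseteq\NC$, they have polynomial-size formulas, and Lemma~\ref{lem:plane} gives polynomial-size $\Fr^h$ proofs of $\INV_n$.

\medskip
(ii) Assume $\oplus\PP\subseteq\calC$. Let $\varphi$ be a 3DNF tautology with $n$ variables and $r$ terms. Let $f_i$ be the product of at most three factors $X_j$ or $1+X_j$ that represents the $i$-th term. The polynomial $W=\prod_i(1+f_i)$ vanishes on $\{0,1\}^n$, and
\[
1=W+\sum_if_i\prod_{k<i}(1+f_k).
\]
For $0\le j\le n$, define
\[
W_j=\sum_{d\in\{0,1\}^j}W(d,X_{j+1},\dots,X_n)\prod_{k\le j}(1+X_k+d_k).
\]
Then $W_0=W$ and $W_n=0$. The polynomials $W_{j-1}$ and $W_j$ agree when $X_j\in\{0,1\}$, so $W_{j-1}+W_j=Z_j\cdot(X_j^2+X_j)$ for some polynomial $Z_j$. Hence
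\[
1=\sum_jZ_j\cdot(X_j^2+X_j)+\sum_if_i\prod_{k<i}(1+f_k),
\]
which is a certificate of degree $3r+n$.

Given $\varphi$ and a point of $\bF^n$, each bit of $W_j$ at that point is the parity of exponentially many bits, each computable in polynomial time. We can evaluate $Z_j$ by interpolating $W_{j-1}+W_j$ in the $j$-th coordinate and dividing by $X_j^2+X_j$. So the certificate can be evaluated in $\PP^{\oplus\PP}=\oplus\PP$ \cite{PZ83}, and therefore by $\calC$-formulas of polynomial size.

The equations $a_j^2+a_j=0$ are trivially provable. Lemma~\ref{lem:plane}, with $f_0=1$, thus gives a polynomial-size $\calC\text{-}\Fr^h$ proof that some $f_i(a)$ is nonzero, which is $\varphi$.

For $\calC=\NC$ this extends to every tautology. Introduce a variable for each subformula and prove the resulting 3DNF, which says that either some defining equation fails or the output is true. Then substitute the subformulas for their variables.
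\end{proof}

\end{document}
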